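\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Hinf}{\mathcal H^{\infty}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\title{A short proof that smooth conjugacy of circle diffeomorphisms has no complete numerical invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
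Kunde proved that no real-valued Borel function classifies the $C^\infty$ diffeomorphisms of the circle up to conjugacy of a given regularity between H\"older and $C^\infty$, even when a Liouville rotation number is prescribed. We give a short, elementary proof. It uses the flow of a vector field of the form $A+B\cos(2\pi qx)$ and the maximal displacement of the $q$-th iterate of a map. No norm estimates for the conjugating maps are needed. The same argument applies to free $\Z^d$ actions.
\end{abstract}

\section{Introduction}

The rotation number is the model of a successful classification in dynamics. By the theorems of Poincar\'e and Denjoy, it determines the topological conjugacy class of an orientation-preserving $C^2$ circle diffeomorphism whenever it is irrational. Whether it also determines the smooth conjugacy class depends on arithmetic. For $C^\infty$ diffeomorphisms with Diophantine rotation number it does, by the work of Herman \cite{He} and Yoccoz \cite{Y}.

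Now let $\alpha$ be a \emph{Liouville number}: it is irrational, and for every $N$ there are integers $p$ and $q\ge2$ with $|q\alpha-p|<q^{-N}$. Then the conjugacy to the rotation by $\alpha$ can be very irregular. The first examples of this kind go back to Arnold \cite{Ar}, and Matsumoto \cite{M1,M2} realized many degrees of regularity for every Liouville number.

Foreman \cite{Fo} asked whether some other numerical invariant might classify circle diffeomorphisms up to smooth conjugacy. Kunde \cite{Ku} showed that none does. To state his theorem, let $\Hinf$ be the group of orientation-preserving $C^\infty$ diffeomorphisms of the circle, and let $\Hinf_\alpha$ consist of those with rotation number $\alpha$. By a \emph{regularity class} we mean any set $\mathcal D$ of H\"older continuous circle homeomorphisms that contains $\Hinf$. This includes every degree of regularity from H\"older to $C^\infty$, whether or not it is also imposed on the inverse. A \emph{complete numerical Borel invariant} for $\mathcal D$-conjugacy on $X\subseteq\Hinf$ is a Borel function $\varphi:X\to\R$ such that
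\[
\varphi(S)=\varphi(T)\iff hS=Th\ \text{ for some } h\in\mathcal D .
\]

\begin{maintheorem}[Kunde]\label{thm:A}
For every regularity class $\mathcal D$ and every Liouville number $\alpha$, $\mathcal D$-conjugacy admits no complete numerical Borel invariant on $\Hinf_\alpha$. In particular, it admits none on $\Hinf$.
\end{maintheorem}

This is one of a series of anti-classification results, which includes those of Feldman \cite{Fe} and Foreman, Rudolph and Weiss \cite{FRW} in ergodic theory, and those of Foreman and Gorodetski \cite{FG} and Peng \cite{Pe} on topological conjugacy of diffeomorphisms. Hevessy and Vejnar \cite{HV} recently obtained stronger lower bounds for a different problem, the conjugacy relation in the group of $C^1$ diffeomorphisms of the interval.

The purpose of this note is a simpler proof of Theorem~\ref{thm:A}. The proof in \cite{Ku} uses the Approximation by Conjugation method of Anosov and Katok \cite{AK} in the quantitative form of Fayad and Saprykina \cite{FS}. It builds conjugation maps from nine pieces, bounds their derivatives by powers of the denominators, shows that their products converge, and follows slopes along nested intervals to see that the limit conjugacies are not H\"older. Two observations replace these steps.
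\begin{itemize}
\item We prescribe the perturbed map rather than the conjugation map. It is a rational rotation composed with the time-$(\pm1)$ map of a small positive vector field. Such a map is visibly close to a rotation and visibly smoothly conjugate to one, so the conjugation map never has to be estimated.
\item We exclude H\"older conjugacies by comparing how far the $q$-th iterates move points. This gives open conditions on the diffeomorphisms themselves. They survive a limit, so the limit conjugacies never have to be constructed.
\end{itemize}

Several ingredients come from earlier work. From \cite{Ku} we keep the plan of reducing the relation $E_0$ by means of products of conjugation maps indexed by binary sequences. The nested balls of Section~\ref{subsec:conv} are the usual device in arguments of Glimm--Effros type; see \cite{HKL} and \cite[Section 3.4]{BK}. Our conjugation maps turn out to be lifts of M\"obius transformations to finite covers. Matsumoto \cite{M1} used such lifts, with norm estimates, and he also used open conditions on iterates to force an irregular conjugacy. No result of these papers is used in the proof.

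The proof of Theorem~\ref{thm:A} ends in Section~\ref{sec:proof}. Sections~\ref{subsec:abs} and~\ref{sec:higher} recover the two complements in \cite{Ku}, on the type of the invariant measure and on $\Z^d$ actions. We do not address the questions on turbulence and complete analyticity raised there.

\section{Preliminaries}

\subsection{Homeomorphisms of the circle}

Write $\Sone=\R/\Z$ and $R_\alpha(x)=x+\alpha$, and let $\norm{x}$ be the distance from $x$ to the nearest integer. For a circle homeomorphism $T$ and $q\in\N$ put
\[
\Delta_q(T)=\max_{x\in\Sone}\norm{T^q(x)-x}.
\]
Thus $\Delta_q(R_\alpha)=\norm{q\alpha}$.

\begin{lemma}\label{lem:holder}
Suppose that $hS=Th$, where the homeomorphism $h$ satisfies $\norm{h(x)-h(y)}\le C\norm{x-y}^\beta$ with $\beta>0$. Then $\Delta_q(T)\le C\Delta_q(S)^\beta$ for all $q$.
\end{lemma}

\begin{proof}
The map $h$ is onto, and $\norm{T^q(h(x))-h(x)}=\norm{h(S^q(x))-h(x)}\le C\Delta_q(S)^\beta$.
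\end{proof}

\subsection{Diffeomorphisms of the circle}

With the $C^\infty$ topology, $\Hinf$ is a Polish group. Fix a complete compatible metric $\dist$ on it. The functions $\Delta_q$ are continuous. The rotation number is continuous and invariant under conjugation in $\Hinf$ \cite[Section 11.1]{KH}. Hence $\Hinf_\alpha$ is closed, and therefore complete.

We need the continuous dependence of a flow on its vector field, in the following form.

\begin{lemma}\label{lem:flow}
Let $v_n$ be vector fields on $\Sone$ with flows $\phi_n^t$. If $v_n\to0$ in $C^\infty$, then $\phi_n^t\to\id$ in $C^\infty$, uniformly for $|t|\le1$.
\end{lemma}

\begin{proof}
Convergence in $C^0$ is clear. Given convergence in $C^r$, the chain rule shows that $v_n'\circ\phi_n^s\to0$ in $C^r$, uniformly for $|s|\le1$. Hence $D\phi_n^t=\exp\int_0^t v_n'\circ\phi_n^s\,ds\to1$ in $C^r$, which gives convergence in $C^{r+1}$.
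\end{proof}

\subsection{A tool from Descriptive Set Theory}

For $\ba,\bb\in\{0,1\}^\N$, write $\ba\,E_0\,\bb$ if $a_k=b_k$ for all large $k$. The following fact is classical; compare \cite{Fe}.

\begin{lemma}\label{lem:E0}
No Borel function $f:\{0,1\}^\N\to\R$ has the $E_0$-classes as its nonempty fibers.
\end{lemma}

\begin{proof}
By Kolmogorov's zero-one law, a Borel function that is constant on $E_0$-classes is almost surely constant for the fair coin measure. But each class is countable and so has measure zero.
\end{proof}

\section{Strategy of proof}\label{sec:strategy}

We prove the following form of \cite[Proposition 3.1]{Ku}. It says that a single continuous map reduces $E_0$ to $\mathcal D$-conjugacy for all regularity classes $\mathcal D$.

\begin{prop}\label{prop:main}
For each Liouville number $\alpha$ there is a continuous injection $\Psi:\{0,1\}^\N\to\Hinf_\alpha$ with the following properties.
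\begin{enumerate}
\item[(R1)] If $\ba\,E_0\,\bb$, then $h\Psi(\ba)=\Psi(\bb)h$ for some $h\in\Hinf$.
\item[(R2)] Otherwise, no H\"older continuous homeomorphism $h$ satisfies $h\Psi(\ba)=\Psi(\bb)h$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\varphi$ were a complete numerical Borel invariant on $\Hinf_\alpha$, then $\varphi\circ\Psi$ would contradict Lemma~\ref{lem:E0}. An invariant on $\Hinf$ would restrict to one on $\Hinf_\alpha$.
\end{proof}

\section{Construction of the reduction}\label{sec:constr}

Fix a Liouville number $\alpha$. For each $n\ge10$ choose integers $p_n$ and $q_n\ge2$ such that
\begin{equation}\label{eq:liouville}
|q_n\alpha-p_n|<\eps_n^{\,n+1},\qquad\text{where }\eps_n=q_n^{-n}.
\end{equation}
Put $\theta_n=|\alpha-p_n/q_n|$. Then $0<\theta_n<\eps_n\le2^{-n}$ and $\Delta_{q_n}(R_\alpha)<\eps_n^{\,n+1}$.

\subsection{The conjugation maps}

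The next lemma finds smooth conjugates of $R_\alpha$ that are close to $R_\alpha$ but have a much larger displacement at time $q_n$.

\begin{lemma}\label{lem:key}
There are $h_n\in\Hinf$ such that the maps $S_n=h_nR_\alpha h_n^{-1}$ converge to $R_\alpha$ in $\Hinf$ and satisfy $\Delta_{q_n}(S_n)\ge\eps_n$.
\end{lemma}

\begin{proof}
Let $\phi_n^t$ be the flow of the vector field
\[
v_n(x)=\sqrt{\eps_n^2+\theta_n^2}+\eps_n\cos(2\pi q_nx).
\]
This field has three properties:
\begin{enumerate}
\item[(V1)] $v_n$ is positive and $1/q_n$-periodic, and $\int_0^1dx/v_n(x)=1/\theta_n$;
\item[(V2)] $v_n\to0$ in $C^\infty$;
\item[(V3)] $\eps_n\le v_n(x)\le3\eps_n$ for $|x|\le3q_n\eps_n$.
\end{enumerate}
Indeed, (V1) follows from the formula $\int_0^1(A+B\cos2\pi x)^{-1}dx=(A^2-B^2)^{-1/2}$ for $A>B>0$. For (V2), note that $0<v_n\le3\eps_n$ and $|D^rv_n|\le(2\pi)^rq_n^{r-n}$ for $r\ge1$. Finally, (V3) holds because $3q_n\eps_n\le1/(4q_n)$, so the cosine is nonnegative on that interval.

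Define $g_n(x)=\theta_n\int_0^x dy/v_n(y)$. By (V1), $g_n'>0$ and $g_n(x+1/q_n)=g_n(x)+1/q_n$. So $g_n$ defines an element of $\Hinf$ that commutes with $R_{1/q_n}$. Moreover $\frac{d}{dt}g_n(\phi_n^t(x))=\theta_n$, that is, $g_n\phi_n^t=R_{t\theta_n}g_n$. With $h_n=g_n^{-1}$ we obtain
\begin{equation}\label{eq:conj}
h_n\,R_{p/q_n+t\theta_n}\,h_n^{-1}=R_{p/q_n}\,\phi_n^t\qquad(p\in\Z,\ t\in\R).
\end{equation}
Since $\alpha=p_n/q_n\pm\theta_n$, this gives $S_n=R_{p_n/q_n}\phi_n^{\pm1}$. Hence $S_n\to R_\alpha$ by (V2) and Lemma~\ref{lem:flow}.

Since $q_n\alpha=p_n\pm q_n\theta_n$, it also gives $S_n^{q_n}=\phi_n^{\pm q_n}$. By (V3), the trajectory of $0$ moves with speed between $\eps_n$ and $3\eps_n$ for $|t|\le q_n$. So $S_n^{q_n}$ moves $0$ by a distance between $q_n\eps_n$ and $3q_n\eps_n<1/2$.
\end{proof}

Consider the disjoint open subsets of $\Hinf_\alpha$ given by
\[
U_n^0=\{T:\Delta_{q_n}(T)<\eps_n^{\,n}\},\qquad U_n^1=\{T:\Delta_{q_n}(T)>\eps_n^{\,2}\}.
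\]

\begin{lemma}\label{lem:open}
Let $H\in\Hinf$. For all large $n$ we have $HR_\alpha H^{-1}\in U_n^0$ and $HS_nH^{-1}\in U_n^1$.
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant for both $H$ and $H^{-1}$. Lemma~\ref{lem:holder} gives $\Delta_{q_n}(HR_\alpha H^{-1})\le L\eps_n^{\,n+1}$ and $\Delta_{q_n}(HS_nH^{-1})\ge\eps_n/L$. So it suffices that $L\eps_n<1$.
\end{proof}

\subsection{Convergence}\label{subsec:conv}

We choose indices $n_1<n_2<\cdots$ and radii $r_k>0$ by induction, starting with $r_0=1$. For $\ba\in\{0,1\}^\N$ write
\[
H_{\ba,k}=h_{n_1}^{a_1}\cdots h_{n_k}^{a_k},\qquad T_{\ba,k}=H_{\ba,k}R_\alpha H_{\ba,k}^{-1},
\]
where $h^0=\id$, $h^1=h$ and $H_{\ba,0}=\id$. Let $B_{\ba,k}$ be the closed ball in $\Hinf_\alpha$ with center $T_{\ba,k}$ and radius $r_k$. These objects depend on $\ba$ only through $a_1,\dots,a_k$.

At step $k\ge1$ there are only finitely many maps $H=H_{\ba,k-1}$. We have $T_{\ba,k}=HR_\alpha H^{-1}=T_{\ba,k-1}$ if $a_k=0$, and $T_{\ba,k}=HS_{n_k}H^{-1}$ if $a_k=1$. Since $HS_nH^{-1}\to HR_\alpha H^{-1}$, Lemma~\ref{lem:open} lets us take $n_k$ so large that, for all $\ba$,
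\[
\dist(T_{\ba,k},T_{\ba,k-1})\le r_{k-1}/2\qquad\text{and}\qquad T_{\ba,k}\in U_{n_k}^{a_k}.
\]
We then take $r_k\le r_{k-1}/2$ so small that $B_{\ba,k}\subseteq U_{n_k}^{a_k}$ for all $\ba$.

The triangle inequality gives $B_{\ba,k}\subseteq B_{\ba,k-1}$. By completeness, $T_\ba=\lim_kT_{\ba,k}$ exists and lies in every $B_{\ba,k}$. Therefore
\begin{equation}\label{eq:code}
T_\ba\in U_{n_k}^{a_k}\qquad\text{for all }k\ge1.
\end{equation}
In particular, $\ba\mapsto T_\ba$ is injective. It is continuous because $\dist(T_\ba,T_\bb)\le2r_k\le2^{1-k}$ when $\ba$ and $\bb$ agree in the first $k$ places.

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

Suppose that $a_k=b_k$ for all $k>N$. Then $G=H_{\bb,k}H_{\ba,k}^{-1}\in\Hinf$ is independent of $k\ge N$, and $T_{\bb,k}=GT_{\ba,k}G^{-1}$. In the limit, $T_\bb=GT_\ba G^{-1}$.

Suppose next that $a_k=0$ and $b_k=1$ for infinitely many $k$, and that $hT_\ba=T_\bb h$ for a homeomorphism $h$ with H\"older exponent $\beta>0$ and constant $C$. For these $k$ and $n=n_k$, \eqref{eq:code} and Lemma~\ref{lem:holder} give
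\[
\eps_n^{\,2}<\Delta_{q_n}(T_\bb)\le C\,\Delta_{q_n}(T_\ba)^\beta<C\eps_n^{\,\beta n}.
\]
This is impossible for large $n$.

Now set $\Psi(\ba)=T_{\hat\ba}$, where $\hat\ba=(a_1,1-a_1,a_2,1-a_2,\dots)$. This map is continuous and injective. If $\ba\,E_0\,\bb$, then $\hat\ba\,E_0\,\hat\bb$, and the first paragraph gives (R1). Otherwise $\hat a_k=0$ and $\hat b_k=1$ for infinitely many $k$, and the second paragraph gives (R2). \qed

\subsection{Singular and absolutely continuous invariant measures}\label{subsec:abs}

Each $T\in\Hinf_\alpha$ has a unique invariant probability measure $\mu_T$ \cite[Theorem 11.2.9]{KH}. Uniqueness implies that $T\mapsto\mu_T$ is weakly continuous. Let $m$ be Lebesgue measure. The next statement corresponds to \cite[Section 5.1]{Ku}. For its second half we borrow from \cite[Section 4]{M2} the idea of confining the perturbations to sets of summable measure.

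\begin{prop}
The map $\Psi$ can be chosen so that all the measures $\mu_{\Psi(\ba)}$ are singular. It can also be chosen so that they are all absolutely continuous.
\end{prop}

\begin{proof}
The measure $\mu_{S_n}=(h_n)_*m$ has density $\rho_n=g_n'=\theta_n/v_n$.

\emph{Singular case.} Let $V_k$ be the set of $T\in\Hinf_\alpha$ for which some open set $A\subseteq\Sone$ has $m(A)<1/k$ and $\mu_T(A)>1-1/k$. By weak continuity, $V_k$ is open. If $T$ lies in infinitely many $V_k$, then the absolutely continuous part of $\mu_T$ vanishes.

The sets $A_n=\{x:1+\cos(2\pi q_nx)<\eps_n\}$ satisfy $m(A_n)\to0$. Outside $A_n$ we have $\rho_n\le\theta_n/\eps_n^2\le\eps_n^{\,n-1}$, so $\mu_{S_n}(A_n)\to1$. For fixed $H\in\Hinf$ and $k$, the sets $H(A_n)$ thus show that $HS_nH^{-1}\in V_k$ for large $n$. So in Section~\ref{subsec:conv} we may also require $B_{\ba,k}\subseteq V_k$ whenever $a_k=1$. This suffices, since every $\hat\ba$ contains infinitely many ones.

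\emph{Absolutely continuous case.} Fix a smooth function $\chi:\R\to[0,1]$ that is supported in $[-\frac12,\frac12]$ and equals $1$ on $[-\frac14,\frac14]$. Replace the vector field of Lemma~\ref{lem:key} by
\[
v_n=s_n+\eps_n\psi_n,\qquad \psi_n(x)=\sum_{j\in\Z}\chi\bigl(n(q_nx-j)\bigr),
\]
where $s_n\in(0,\theta_n]$ is chosen so that $\int_0^1dx/v_n=1/\theta_n$. Such a value exists, because the integral is at most $1/\theta_n$ for $s_n=\theta_n$ and tends to infinity as $s_n\to0$. This gives (V1). Properties (V2) and (V3) follow from $v_n\le2\eps_n$, from $|D^rv_n|\le n^rq_n^{r-n}\max|D^r\chi|$ for $r\ge1$, and from $3q_n\eps_n\le1/(4nq_n)$. As only (V1)--(V3) were used, Proposition~\ref{prop:main} holds for the new construction.

Now $\rho_n\ge1$ outside the support of $\psi_n$, which has measure at most $1/n$. Hence $\int|\rho_n-1|=2\int(1-\rho_n)^+\le2/n$. So the measures $\mu_{T_{\ba,k}}=(H_{\ba,k})_*m$ change by at most $2/n_k$ in total variation at step $k$. If we take $n_k\ge2^k$, their densities converge in $L^1(m)$, and their weak limit $\mu_{T_\ba}$ is absolutely continuous.
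\end{proof}

\section{Higher rank actions}\label{sec:higher}

We identify a $\Z^d$ action by elements of $\Hinf$ with its commuting generators $T=(T_1,\dots,T_d)$. Call $\alpha\in\R^d$ a \emph{Liouville vector} if $1,\alpha_1,\dots,\alpha_d$ are rationally independent and for every $N$ there is $q\ge2$ with $\max_i\norm{q\alpha_i}<q^{-N}$.

For example, $(\lambda,\lambda^2,\dots,\lambda^d)$ is a Liouville vector whenever $\lambda$ is a Liouville number. Indeed, $\lambda$ is transcendental, and $|q\lambda-p|<q^{-N}$ implies $\norm{q^d\lambda^i}\le Cq^{d-N}$ for $i\le d$, with $C$ depending only on $\lambda$ and $d$.

The first assertion below is due to Kunde \cite[Section 6]{Ku}, who builds the rotation numbers along with the actions. Here they can be prescribed.

\begin{maintheorem}
For every regularity class $\mathcal D$, $\mathcal D$-conjugacy of free $\Z^d$ actions by elements of $\Hinf$ admits no complete numerical Borel invariant. This remains true if the rotation numbers of the generators are required to form a given Liouville vector $\alpha$.
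\end{maintheorem}

\begin{proof}
Write $R_\alpha=(R_{\alpha_1},\dots,R_{\alpha_d})$, and let $X$ be the closure in $(\Hinf)^d$ of its smooth conjugacy class. By continuity, each $T\in X$ is a commuting tuple, and $T_1^{\ell_1}\cdots T_d^{\ell_d}$ has rotation number $\sum_i\ell_i\alpha_i$. This number is irrational unless $\ell=0$, so $T$ is a free action. As in Section~\ref{sec:strategy}, it suffices to prove Proposition~\ref{prop:main} with $X$ in place of $\Hinf_\alpha$.

Put $\Delta_q(T)=\max_i\Delta_q(T_i)$. Lemma~\ref{lem:holder} then holds for actions. Choose $q_n\ge2$ and integers $p_{n,i}$ such that \eqref{eq:liouville} holds in every coordinate, and let $\theta_n=\max_i|\alpha_i-p_{n,i}/q_n|$. Then $\alpha_i=p_{n,i}/q_n+t_{n,i}\theta_n$ with $\max_i|t_{n,i}|=1$. Define $v_n$ and $h_n$ as in Lemma~\ref{lem:key}. By \eqref{eq:conj}, the action $S_n=h_nR_\alpha h_n^{-1}$ has generators
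\[
R_{p_{n,i}/q_n}\,\phi_n^{t_{n,i}},\qquad i=1,\dots,d.
\]
So $S_n\to R_\alpha$ by Lemma~\ref{lem:flow}, and a generator with $|t_{n,i}|=1$ shows that $\Delta_{q_n}(S_n)\ge\eps_n$. This is Lemma~\ref{lem:key} for actions. The rest of Section~\ref{sec:constr} and the proof of Proposition~\ref{prop:main} now apply without change.
\end{proof}

The approximation condition on $\alpha$ cannot be dropped. Fayad and Khanin \cite{FK} proved that commuting elements of $\Hinf$ with simultaneously Diophantine rotation numbers are simultaneously smoothly conjugate to rotations.

\end{document}
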